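# Beyond Hindman's theorem: infinite partition regular systems and monochromatic factorizations of words

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finite colouring of $\mathbb N$ admits a sequence $(y_n)$ for which all sums $\sum a_ny_n$ have one colour, where $(a_n)$ ranges over the nonzero finitely supported sequences of nonnegative integers with $a_0=0$ and $|a_{n+1}-a_n|\le1$. We also determine exactly which locally finite systems with bounded integer coefficients can be added to Hindman's finite sums system. These results answer questions of Hindman, Leader and Strauss and of Ivan, Leader and Zamboni. The same method disproves the conjecture that the Deuber–Hindman system is image maximal. The main tool is an independence theorem for linear images of ultrafilters, deduced from the theory of topological characteristic factors. For words, we obtain a dichotomy. Eventually periodic words carry all these patterns, while every other word has a 12-colouring that forbids even the pattern $\{u_i,u_iu_j\}$.

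## 1. Introduction

### Background

De Luca and Zamboni [3] studied prefixal factorizations in order to attack a problem of Brown and Zamboni (see [2]): is an infinite word periodic if, for every finite colouring of finite words, it has a factorization into words of one colour? Wojcik and Zamboni [11] proved that it is.

Stronger patterns were considered in [4, 10]. A factorization $u_1u_2\cdots$ is *super-monochromatic* if all products $u_{k_1}\cdots u_{k_m}$ with $k_1<\dots<k_m$ have one colour. Ivan, Leader and Zamboni [9] proved that a word is eventually periodic if and only if, for every finite colouring, some suffix has such a factorization. This leaves two problems. How much colour regularity do periodic words have? How little already fails for aperiodic words?

For a periodic word the first problem is arithmetic: what can be added to Hindman's theorem [6]? A *row* is a nonzero finitely supported integer sequence $r=(r_n)_{n\ge1}$. A set of rows is *partition regular* if, for every finite colouring of $\mathbb N=\{1,2,\dots\}$, there is $y\in\mathbb N^{\mathbb N}$ such that the numbers $r\cdot y=\sum r_ny_n$ are positive integers of one colour. Hindman's theorem says that the set $\mathcal F$ of all $0/1$ rows is partition regular.

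The best previous results on extending $\mathcal F$ that I know of are due to Hindman, Leader and Strauss [7]. They settled the case of finitely many added rows. They also showed that if all shifts of a row can be added, then its first and last nonzero entries must be $1$. They knew no extension of $\mathcal F$ with entries other than $0,1$ arbitrarily far to the right. The following problems were left open.

1. Can all the sums $y_n+2y_{n+1}+y_{n+2}$ be added to $\mathcal F$? This is [7, Question 3.5]. The arXiv version of [7] strongly suspects that they cannot, while [9] records the affirmative statement as a conjecture.
2. Is the Deuber–Hindman system [1] image maximal? This is conjectured in [7], where it is called "perhaps the most tantalising of all the open questions".
3. Is the system of all sums $a_1y_1+\dots+a_ky_k$ with $a_i\in\{1,2\}$ and $a_1=a_k=1$ partition regular? This is [9, Question 5].
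4. Does the theorem of [9] remain true if bounded gaps are allowed between the factors? This is [9, Question 6].

We settle all four.

### Results

A subset of $\mathbb N$ is *central* if it belongs to a minimal idempotent of $\beta\mathbb N$. Every finite colouring has a central colour class.

Call a row $a$ with nonnegative entries *admissible* if, putting $a_0=0$, the numbers $a_n,a_{n+1}$ are equal or coprime for every $n\ge0$. Note that $0$ is coprime only to $1$.

**Theorem A.** *Let $C\subseteq\mathbb N$ be central and let $M_1,M_2,\dots$ be positive integers. There are positive integers $y_1<y_2<\cdots$ such that $a\cdot y\in C$ for every admissible row $a$ satisfying $a_n\le M_n$ for all $n$.*

Taking $M_n=n$ gives the first statement of the abstract. Taking $M_n=2$ answers problems 1 and 3 affirmatively, with a single sequence. Some bounds $M_n$ are necessary, since the numbers $y_1+ay_2+y_3$ form an infinite arithmetic progression.

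A set of rows is *locally finite* if each index lies in the support of only finitely many of them.

**Theorem B.** *Let $\mathcal R$ be a locally finite set of rows with uniformly bounded entries. The following are equivalent.*

1. *$\mathcal F\cup\mathcal R$ is partition regular.*
2. *For every central set $C$ there are distinct positive integers $y_n$ with $r\cdot y\in C$ for all $r\in\mathcal F\cup\mathcal R$.*
3. *There are linear orders $\prec_1,\prec_2$ of type $\omega$ on the indices such that, in every row of $\mathcal R$, the $\prec_1$-first and the $\prec_2$-last nonzero entries equal $1$.*

*The implication $(3)\Rightarrow(2)$ does not need bounded entries.*

In particular, all shifts of any finitely many rows that begin and end with $1$ can be added to $\mathcal F$ simultaneously. So the necessary condition of [7] is sufficient.

**Theorem C.** *The Deuber–Hindman system is not image maximal.*

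The definitions are recalled in Section 6.

For a factor $u$ of an infinite word $x=x_0x_1\cdots$, let $\operatorname{pos}(u)$ be the position where its first occurrence starts. The alphabet is arbitrary.

**Theorem D.** *Suppose that $x$ is not eventually periodic, and let $G:\mathbb N\to\mathbb N$ be any function. There is a 12-colouring of the nonempty finite words with the following property. If nonempty factors $u_1,u_2,\dots$ of $x$ satisfy*
$$\operatorname{pos}(u_{n+1})\le G(|u_1|+\dots+|u_n|)\quad\text{for all large }n,$$
*then $\{u_i\}\cup\{u_iu_j:i<j\}$ is not monochromatic.*

The choice $G(s)=s^2$ covers all factorizations of all suffixes with bounded gaps, whatever the bound. This answers problem 4, using only products of at most two factors.

**Corollary E.** *For an infinite word $x$, the following are equivalent.*

1. *$x$ is eventually periodic.*
2. *For every 12-colouring, some suffix has a factorization $u_1u_2\cdots$ with $\{u_i\}\cup\{u_iu_j:i<j\}$ monochromatic.*
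3. *For every finite colouring and all bounds $M_n$, some suffix has a factorization $u_1u_2\cdots$ for which all words $u_1^{a_1}u_2^{a_2}\cdots$, with $a$ admissible and $a_n\le M_n$, have one colour.*

*Proof.* If $x=wv^\omega$, give $k$ the colour of $v^k$, apply Theorem A, and put $u_n=v^{y_n}$. This proves $(1)\Rightarrow(3)$. The implication $(3)\Rightarrow(2)$ is immediate, and Theorem D gives $(2)\Rightarrow(1)$. ∎

### The idea

In the Galvin–Glazer proof of Hindman's theorem, each $y_n$ is chosen according to an idempotent ultrafilter $p$. The sum $y_n+2y_{n+1}+y_{n+2}$ is then governed by $p+2p+p$, which differs from $p$.

We instead put $y_n=t_{n-1}+s_n$ and choose the pairs $(s_n,t_n)$ according to an ultrafilter $V$ on $\mathbb Z^2$. The same sum is now governed by the images of $V$ under the forms $t$, $s+2t$, $2s+t$, $s$, added in that order. We show that the two middle images can be made inverse to each other in the smallest ideal of $\beta\mathbb Z$, while the images under $s$, $t$ and $s+t$ all remain equal to $p$.

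## 2. Ultrafilters

The facts in the next three paragraphs are standard; see [8].

Addition in $\beta\mathbb Z^d$ is defined by: $A\in P+Q$ if and only if $\{v:A-v\in Q\}\in P$. It is associative but not commutative, and its identity is the principal ultrafilter $0$. Group homomorphisms extend to continuous homomorphisms of these semigroups. A *form* is a homomorphism $\mathbb Z^d\to\mathbb Z$. For $q\in\beta\mathbb Z$, we write $kq$ for the image of $q$ under $n\mapsto kn$.

Every nonempty closed subsemigroup contains an idempotent. Idempotents are ordered by $U\le E$ if $U=E+U=U+E$, and every idempotent lies above a minimal one. The minimal idempotents are the idempotents in the smallest ideal. This ideal is the union of the groups $U+\beta\mathbb Z^d+U$ with $U$ a minimal idempotent. For such $U$,
$$\text{for every $W$ there is $W'$ with }W'+W+U=U.\tag{2.1}$$
Minimal idempotents of $\beta\mathbb N$ are minimal in $\beta\mathbb Z$. A nonzero form sends minimal idempotents to minimal idempotents of $\beta\mathbb Z$. Indeed, the image is minimal in $\beta(m\mathbb Z)$, where $m\mathbb Z$ is the range of the form, and $\beta(m\mathbb Z)$ contains every idempotent of $\beta\mathbb Z$.

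All dynamical systems below are compact metric. An action of $\mathbb Z^d$ by homeomorphisms extends to ultrafilters by $Px=P\text{-}\lim_v v\cdot x$. This extension commutes with factor maps and satisfies $(P+Q)x=P(Qx)$. A point fixed by a minimal idempotent has minimal orbit closure. On a distal system, every idempotent acts as the identity.

Call $q\in\beta\mathbb Z$ **neutral** if it acts as the identity on every distal system $(Z,T)$.

**Lemma 2.1.** *Idempotents are neutral. If two of $q,r,q+r$ are neutral, so is the third. If $q$ is neutral and $c\ge1$, then $q=ch$ for some neutral $h$.*

*Proof.* The first two assertions follow from the facts above. The action on $\mathbb Z/c\mathbb Z$ shows that $c\mathbb Z\in q$, so $q=ch$ for some $h$.

Given a distal system $(Z,T)$, define $S$ on $Z\times\{0,\dots,c-1\}$ by $S(z,i)=(z,i+1)$ for $i<c-1$ and $S(z,c-1)=(Tz,0)$. This system is distal, and $S^{cn}(z,0)=(T^nz,0)$. Hence $(hz,0)=q(z,0)=(z,0)$. ∎

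For minimal idempotents $e,f\in\beta\mathbb Z$, put $H(e,f)=e+\beta\mathbb Z+f$.

**Lemma 2.2.** *For $s\in H(e,f)$ there is $s^*\in H(f,e)$ with $s+s^*=e$ and $s^*+s=f$. If $s$ is neutral, so is $s^*$. If $s$ is a minimal idempotent, then $H(e,f)\subseteq H(s,s)$.*

*Proof.* Let $t$ be the inverse of $s+e$ in the group $H(e,e)$, and put $s^*=f+t$. Then $s+s^*=s+t=e$. Consequently $s^*+s$ is an idempotent in the group $H(f,f)$, so it equals $f$. Neutrality follows from Lemma 2.1. The last assertion follows from $e=s+s^*$ and $f=s^*+s$. ∎

## 3. The independence theorem

**Theorem 3.1.** *Let $U\in\beta\mathbb Z^d$ be a minimal idempotent, and let $(f_i)_{i\in I}$ be nonzero, pairwise non-proportional forms. Put $e_i=f_i(U)$. For any neutral elements $g_i\in H(e_i,e_i)$, there is $V\in\beta\mathbb Z^d$ with $f_i(V)=g_i$ for all $i$.*

The forms need not be linearly independent, and there may be infinitely many of them. The proof uses one deep result, due to Glasner, Huang, Shao, Weiss and Ye.

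**Theorem 3.2** ([5, Theorem A]). *Let $(X,T)$ be minimal, and let $\pi:X\to Z$ be the map to its maximal $\infty$-step pro-nilfactor. There are minimal systems $X^*,Z^*$ and factor maps*
$$\sigma:X^*\to X,\qquad \pi^*:X^*\to Z^*,\qquad \tau:Z^*\to Z$$
*such that $\pi\sigma=\tau\pi^*$, the maps $\sigma,\tau$ are almost one-to-one, and the following holds. For every $\ell\ge2$ and every $\xi$ in a dense $G_\delta$ subset of $X^*$, the orbit closure of $(\xi,\dots,\xi)$ under $T\times T^2\times\dots\times T^\ell$ is a union of fibres of $\pi^*\times\dots\times\pi^*$.*

About $Z$ we use only that it is distal. About $\tau$ we use only that it has a singleton fibre.

**Lemma 3.3.** *Let $(X,T)$ be minimal, let $u\in\beta\mathbb Z$ be a minimal idempotent, and let $h$ be neutral. Suppose $uy=y$, and put $y'=(u+h)y$. For distinct integers $k_0,\dots,k_r$, the point $(y',y,\dots,y)$ lies in the closure of*
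$$\{(T^{m+k_0n}y,\dots,T^{m+k_rn}y):m,n\in\mathbb Z\}.$$

*Proof.* Adding a constant to all the $k_i$ does not change this set, so assume $1\le k_i\le\ell$ with $\ell\ge2$. Apply Theorem 3.2.

Lift $y$ to $\eta\in X^*$. Replacing $\eta$ by $u\eta$, we may assume $u\eta=\eta$. Then $\eta'=(u+h)\eta$ lifts $y'$. The pair $(\eta,\eta')$ is fixed by $u$, so its orbit closure $J$ under $T\times T$ is minimal.

Since $u+h$ is neutral, $\tau\pi^*\eta=\tau\pi^*\eta'$. Thus the minimal set $(\pi^*\times\pi^*)(J)$ consists of pairs with a common image in $Z$, and every point of $Z$ occurs as such an image. As $\tau$ has a singleton fibre, this minimal set meets the diagonal, and so lies in the diagonal. We obtain a factor map
$$\theta:J\to Z^*,\qquad \theta(\zeta,\zeta')=\pi^*\zeta=\pi^*\zeta'.$$

Let $O\ni y$ and $O'\ni y'$ be open. A factor map of minimal systems sends nonempty open sets to sets with nonempty interior, because finitely many translates of any closed neighbourhood cover the domain. Hence
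$$\theta\big(J\cap(\sigma^{-1}O\times\sigma^{-1}O')\big)$$
contains $\pi^*\xi$ for some $\xi$ in the dense set of Theorem 3.2.

The fibre of $\pi^*$ through $\xi$ therefore meets both $\sigma^{-1}O$ and $\sigma^{-1}O'$. The orbit closure of $(\xi,\dots,\xi)$ contains the $\ell$-th Cartesian power of this fibre. So for some $n$,
$$T^{k_0n}\sigma\xi\in O',\qquad T^{k_in}\sigma\xi\in O\quad(1\le i\le r).$$
These conditions on $\sigma\xi$ are open, and the orbit of $y$ is dense. Hence they also hold with some $T^my$ in place of $\sigma\xi$. ∎

*Proof of Theorem 3.1.* By compactness, assume $I=\{0,\dots,r\}$. It suffices to change one coordinate. Indeed, if $V^{(j)}$ has image $g_j$ under $f_j$ and image $e_i$ under every other $f_i$, then $V^{(0)}+\dots+V^{(r)}$ works. So assume $g_i=e_i$ for $i\ge1$.

It is enough to show that
$$\bigcap_i f_i^{-1}(A_i)\ne\varnothing\quad\text{whenever }A_i\in g_i,\tag{3.1}$$
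since these intersections then extend to the required ultrafilter.

*Dynamical reformulation.* Let $T$ be the shift on $\Omega=\{0,1\}^{\mathbb Z}$, let $B=\{\omega:\omega(0)=1\}$, and let $\omega_i$ be the indicator of $A_i$. Then $q\omega_i\in B$ if and only if $A_i\in q$. Let $\mathbb Z^d$ act on $\Omega^I$ by
$$v\cdot(\xi_i)_i=(T^{f_i(v)}\xi_i)_i.$$
Put $x=(e_i\omega_i)_i$ and $x'=(g_i\omega_i)_i$. Both points are fixed by $U$. They agree outside coordinate $0$, and $x'_0=g_0x_0$. Also $x'\in B^I$.

We will show that $x'$ lies in the orbit closure $N$ of $x$. As $B^I$ is open, this gives $v$ with $v\cdot x\in B^I$. Equivalently, $A_i\in f_i(v+U)$ for all $i$, which proves (3.1).

*Reduction to one transformation.* Choose $a\in\mathbb Z^d$ with all $c_i=f_i(a)$ nonzero and $c_0>0$. The rational forms $f_i/c_i$ are distinct. So there is $b\in\mathbb Z^d$ for which the numbers $k_i=f_i(b)/c_i$ are distinct, and after scaling $b$ they are integers. Thus
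$$f_i(ma+nb)=c_i(m+k_in).\tag{3.2}$$
Let $R\xi=a\cdot\xi$. Write $q*\xi$ for the action of $\beta\mathbb Z$ associated with $R$, so that $(q*\xi)_i=(c_iq)\xi_i$.

Fix a minimal idempotent $u\in\beta\mathbb Z$, and let $W$ be its image under $n\mapsto na$. Put
$$y=Wx=u*x,\qquad y'=Wx'.$$
These points agree outside coordinate $0$. Choose $W'$ as in (2.1). Then $W'y=x$ and $W'y'=x'$.

Put $w=f_0(W)=c_0u$ and $w'=f_0(W')$. Since $w$ is idempotent and $w'+w+e_0=e_0$, the ultrafilter $w'$ is neutral. By Lemma 2.1, $g_0+w'=c_0h$ for some neutral $h$. Coordinate $0$ of the point $y''=(u+h)*y$ is
$$(w+g_0+w')y_0=(w+g_0)x_0=y'_0.$$

*Conclusion.* Since $u*y=y$, the $R$-orbit closure of $y$ is minimal. Lemma 3.3 gives integers $m_j,n_j$ with
$$R^{m_j+k_0n_j}y\to y'',\qquad R^{m_j+k_in_j}y\to y\quad(i\ge1).$$
Take coordinate $i$ of the $i$-th limit and use (3.2). This gives
$$(m_ja+n_jb)\cdot y\to(y'_0,y_1,\dots,y_r)=y'.$$
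Since $y\in N$, we get $y'\in N$, and hence $x'=W'y'\in N$. ∎

## 4. Proof of Theorem A

In Sections 4–6, $p$ is a minimal idempotent of $\beta\mathbb N$ and $C\in p$. We first record the version of the Galvin–Glazer selection argument that we need.

Suppose ultrafilters $V_t\in\beta\mathbb Z^{d_t}$ are given for $t\ge0$. A *string* is a sequence $\varphi=(\varphi_t)$, where $\varphi_t$ is a form on $\mathbb Z^{d_t}$ and all but finitely many $\varphi_t$ are zero. Its *tails* are
$$q_t(\varphi)=\varphi_t(V_t)+\varphi_{t+1}(V_{t+1})+\cdots.$$

**Lemma 4.1.** *Let $\mathcal S$ be a set of strings with $q_0(\varphi)=p$ for all $\varphi\in\mathcal S$. Suppose that for each $t$ only finitely many pairs $(\varphi_t,q_{t+1}(\varphi))$ occur. Then there are $v_t\in\mathbb Z^{d_t}$ such that*
$$\sum_t\varphi_t(v_t)\in C\quad\text{for all }\varphi\in\mathcal S.$$
*Each $v_t$ may also be required to lie in a member of $V_t$ that depends on the earlier choices.*

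*Proof.* Put $S_t(\varphi)=\sum_{s<t}\varphi_s(v_s)$. We maintain the condition $C-S_t(\varphi)\in q_t(\varphi)$, which holds for $t=0$. At stage $t$ it says that
$$\{v:C-S_t(\varphi)-\varphi_t(v)\in q_{t+1}(\varphi)\}\in V_t.$$
Only finitely many such sets occur. Choose $v_t$ in their intersection and in the additional prescribed set. For each $\varphi$ we eventually have $q_t(\varphi)=0$, and the condition then says $S_t(\varphi)\in C$. ∎

Write $f_{ab}(s,t)=as+bt$.

**Proposition 4.2.** *There are $V\in\beta\mathbb Z^2$ and $g_{ab}\in\beta\mathbb Z$, for $a,b\ge1$, such that:*

* *$g_{ab}+g_{bc}=g_{ac}$ and $g_{11}=p$;*
* *$f_{10}(V)=f_{01}(V)=p$;*
* *$f_{ab}(V)=g_{ab}$ whenever $a,b\ge1$ are equal or coprime.*

*Proof.* For $a\ge1$, the ultrafilter $ap$ is a minimal idempotent. The element $\gamma_a=p+ap$ of $H(p,ap)$ is neutral. Define
$$g_{ab}=\gamma_a^*+\gamma_b\in H(ap,bp).$$
By Lemma 2.2 these elements are neutral, $g_{aa}=ap$, and $g_{ab}+g_{bc}=g_{ac}$.

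Let $P=\iota_1(p)+\iota_2(p)$, where $\iota_1,\iota_2$ are the coordinate embeddings of $\mathbb Z$ in $\mathbb Z^2$. Then $f_{ab}(P)=ap+bp$. Take $M$ in the smallest ideal of $\beta\mathbb Z^2$. The element $Q=P+M+P$ lies in a group whose identity $U$ is a minimal idempotent. In that group $U=Q+Q'+Q$, where $Q'$ is the inverse of $Q+Q$. Hence $U\in P+\beta\mathbb Z^2+P$.

Put $e_{ab}=f_{ab}(U)$. The idempotents $e_{10}$ and $e_{01}$ lie in the group $H(p,p)$, so both equal $p$. For $a,b\ge1$ we have $e_{ab}\in H(ap,bp)$, and Lemma 2.2 gives $g_{ab}\in H(e_{ab},e_{ab})$.

The forms $f_{ab}$ with $a,b\ge0$ coprime are pairwise non-proportional. Theorem 3.1 gives $V$ with the required images under all of them. Finally, $f_{aa}(V)=a f_{11}(V)=ap=g_{aa}$. ∎

*Proof of Theorem A.* Take $V_n=V$ for all $n\ge0$. To each admissible row $a$ with $a_n\le M_n$, associate the string $\varphi_n=f_{a_na_{n+1}}$.

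Every maximal run of nonzero entries of $a$ begins and ends with $1$. The steps into and out of the run each contribute $p$ to $q_0(\varphi)$. The internal steps, if there are any, telescope to $g_{11}=p$. Hence $q_0(\varphi)=p$.

The same computation gives $q_n(\varphi)=g_{a_n1}$ if $a_n\ge1$, and $q_n(\varphi)\in\{0,p\}$ if $a_n=0$. So Lemma 4.1 applies and yields vectors $v_n=(s_n,t_n)$. Both coordinate images of $V$ equal $p$, so we may take $(s_n)$ and $(t_n)$ positive and increasing.

Put $y_n=t_{n-1}+s_n$ for $n\ge1$. Then
$$\sum_{n\ge1}a_ny_n=\sum_{n\ge0}(a_ns_n+a_{n+1}t_n)\in C.\qquad∎$$

## 5. Proof of Theorem B

The implication $(2)\Rightarrow(1)$ is immediate.

### (3) implies (2)

We may assume $\mathcal R\cap\mathcal F=\varnothing$. Distinct rows of $\mathcal R\cup\mathcal F$ are non-proportional, since their $\prec_1$-first nonzero entries all equal $1$.

*Step 1: windows.* For $r\in\mathcal R$, let $N(r)$ be the union of the supports of all rows of $\mathcal R$ whose supports meet that of $r$. By local finiteness, each $N(r)$ is finite and each index belongs to only finitely many sets $N(r)$.

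We construct finite sets $W_0=\varnothing,W_1,W_2,\dots$ by inserting or deleting one index at each step. Indices are inserted in the order $\prec_1$ and deleted in the order $\prec_2$. Before deleting the next index $n$, we continue inserting until $n$, and all members of every $N(r)$ containing $n$, have been inserted.

Each index is inserted once and later deleted once. For each $r\in\mathcal R$, let $t(r)$ be the time just before the first deletion of a member of $N(r)$. Then $N(r)\subseteq W_{t(r)}$.

For any row $r$, let $r^t$ be its restriction to $W_t$, regarded as a form on $\mathbb Z^{W_t}$. We have the following separation property.

> If $r\in\mathcal R$ and $t=t(r)$, then $r^t$ is not proportional to any nonzero $\tilde r^{\,t}$ with $\tilde r\in(\mathcal R\cup\mathcal F)\setminus\{r\}$.

Indeed, $r^t$ is the whole row $r$, which is not proportional to a $0/1$ vector. Any other row of $\mathcal R$ either has support disjoint from that of $r$ or is supported entirely in $W_t$.

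*Step 2: initial ultrafilters.* Consider the ultrafilters on $\mathbb Z^{W_t}$ whose image under every nonzero $0/1$ form is $p$. They form a closed subsemigroup. It is nonempty, since it contains the sum of the copies of $p$ on the coordinate axes.

Choose an idempotent in this subsemigroup, and a minimal idempotent $U_t$ of $\beta\mathbb Z^{W_t}$ below it. For each nonzero $0/1$ form $f$ we have $f(U_t)\le p$, and so $f(U_t)=p$.

*Step 3: one correction for each row.* Fix $r\in\mathcal R$. At the first time that $r^t\ne0$, the window contains only the $\prec_1$-first index of the support of $r$. At the last such time, it contains only the $\prec_2$-last. By (3), at both times $r^t$ is a coordinate form, and $r^t(U_t)=p$. The time $t(r)$ lies strictly between these two times.

With sums taken in increasing order of $t$, put
$$\alpha=\sum_{t<t(r)}r^t(U_t),\qquad e=r^{t(r)}(U_{t(r)}),\qquad \delta=\sum_{t>t(r)}r^t(U_t).$$
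Then $\alpha+e\in H(p,e)$ and $e+\delta\in H(e,p)$. Both are sums of idempotents, hence neutral. Therefore
$$g_r=(\alpha+e)^*+(e+\delta)^*$$
is a neutral element of $H(e,e)$, and
$$\alpha+g_r+\delta=(\alpha+e)+g_r+(e+\delta)=p+p=p.\tag{5.1}$$

Now fix $t$, and divide the nonzero forms $r^t$, for $r\in\mathcal R\cup\mathcal F$, into proportionality classes. For each $r\in\mathcal R$ with $t(r)=t$, prescribe the image $g_r$ for $r^t$. By the separation property, no other row contributes to its class. In every other class, choose a primitive integer form $f$ of which all members are integer multiples, and prescribe the image $f(U_t)$.

Theorem 3.1 gives $V_t\in\beta\mathbb Z^{W_t}$ such that, for $r\in\mathcal R\cup\mathcal F$,
$$r^t(V_t)=\begin{cases}g_r&\text{if }r\in\mathcal R\text{ and }t=t(r),\\ r^t(U_t)&\text{otherwise.}\end{cases}$$
When $W_t$ is empty, we simply take $U_t=V_t=0$.

*Step 4: selection.* Every string $(r^t)_t$ has $q_0=p$. For $\mathcal R$ this is (5.1), and for $\mathcal F$ it follows from Step 2.

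Fix $t$. The rows of $\mathcal F$ have finitely many restrictions to $W_t$, and their tails are $0$ or $p$. All but finitely many rows of $\mathcal R$ vanish on $W_0,\dots,W_t$, and these rows give the pair $(0,p)$. So Lemma 4.1 applies.

Choose the vectors $v_t$ so that each coordinate of $v_t$ is positive and exceeds the sum of all coordinates of the earlier vectors. Put
$$y_n=\sum_{t:\,n\in W_t}v_t(n).$$
The $y_n$ are strictly increasing along $\prec_2$. For every $r\in\mathcal R\cup\mathcal F$ we have $r\cdot y=\sum_t r^t(v_t)\in C$.

### (1) implies (3)

We adapt the colouring of [7, Theorem 3.6]. Let $M\ge1$ bound the absolute values of the entries. Choose a prime $q>M+1$ and an integer $m$ with $L=(3/2)^{m-1}\ge2M+1$.

Colour $k$ by its least significant nonzero digit in base $q$, together with $\lfloor\log_{3/2}k\rfloor\bmod m$. Two numbers of the same colour cannot have ratio in $[3/2,L]$. Let $y$ be a monochromatic solution for $\mathcal F\cup\mathcal R$, and let $c$ be the common digit.

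If $y_i$ and $y_j$, with $i\ne j$, had the same $q$-adic valuation, then $y_i+y_j$ would have digit $2c\not\equiv c\pmod q$. So the valuations are distinct, and ordering the indices by them gives an order $\prec_1$ of type $\omega$. If $r_n$ is the $\prec_1$-first nonzero entry of $r\in\mathcal R$, then $r\cdot y$ has digit $r_nc\bmod q$. Thus $r_n\equiv1\pmod q$, and so $r_n=1$.

Next suppose $i\ne j$ and $1\le y_j/y_i<3/2$. Then $(y_i+y_j)/y_j\in(5/3,2]$, which is impossible. So any two terms of $y$ differ by a factor greater than $L$. Let $\prec_2$ order the indices by the size of $y_n$. If $r_n$ is the $\prec_2$-last nonzero entry of $r\in\mathcal R$, then
$$|r\cdot y-r_ny_n|<\frac{M}{L-1}\,y_n\le\frac{y_n}{2}.$$
Positivity of $r\cdot y$ forces $r_n\ge1$. If $r_n\ge2$, then $(r\cdot y)/y_n\in[3/2,L]$, again impossible. Hence $r_n=1$. ∎

## 6. Proof of Theorem C

We use the definitions of [7]. Partition regularity is defined for rational matrices just as for sets of integer rows.

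Enumerate the finite partition regular rational matrices as $B_0,B_1,\dots$, and give each $B_n$ its own block of variables $x^{(n)}$. The *Deuber–Hindman system* $\mathbf D$ consists of all expressions
$$\sum_{n\in F}\rho_n\cdot x^{(n)},$$
where $F$ is finite and nonempty and $\rho_n$ is a row of $B_n$.

Write $\operatorname{Im}(Ax)$ for the set of entries of $Ax$. A matrix $A$ *image dominates* $B$ if, for every vector $x$ of positive integers, there is a vector $y$ of positive integers with $\operatorname{Im}(By)\subseteq\operatorname{Im}(Ax)$. It is *image maximal* if it image dominates every partition regular matrix obtained by adding rows to it.

For $j\ge1$, let $B_{n_j}$ be the $1\times1$ matrix $(1/j)$, and put $z_j=x^{(n_j)}/j$. Let $\mathbf D^+$ be $\mathbf D$ together with all the expressions
$$z_j+2z_{j+1}+z_{j+2}\qquad(j\ge1).$$

### $\mathbf D^+$ is partition regular

For each $n\notin\{n_1,n_2,\dots\}$, choose $m_n\ge1$ such that $m_nB_n$ is integral. This matrix is partition regular, so it has an image in every central set [8, Theorem 15.24]. By compactness, there is an ultrafilter $Q_n$ on vectors of positive integers whose image under every row of $m_nB_n$ is $p$.

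At each even time $2j\ge0$, use the ultrafilter $V$ of Proposition 4.2, with variables $(s_j,t_j)$. At the odd times, list the ultrafilters $Q_n$, with variables $v^{(n)}$. Substitute
$$x^{(n_j)}=j(t_{j-1}+s_j),\qquad x^{(n)}=m_nv^{(n)}\quad\text{for the other }n.$$
Each row of $\mathbf D^+$ becomes a string.

For a row of $\mathbf D$, every nonzero term of the string has image $p$. For an added row, the total is $p+g_{12}+g_{21}+p=p$. At each time only finitely many forms occur, the tails of rows of $\mathbf D$ are $0$ or $p$, and only finitely many added rows have started. Lemma 4.1 therefore gives a vector $x$ of positive integers with $\operatorname{Im}(\mathbf D^+x)\subseteq C$.

### $\mathbf D$ does not image dominate $\mathbf D^+$

For each $n$, choose a vector $w^{(n)}$ of positive integers such that $B_nw^{(n)}$ is monochromatic for the colouring $\lfloor\log_2k\rfloor\bmod3$. Recursively put
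$$x^{(n)}=N_nw^{(n)},\qquad Y_n=\operatorname{Im}(B_nx^{(n)}),$$
where $N_0=1$ and $N_{n+1}$ is a multiple of $N_n$ exceeding $4\max Y_n$. No two elements of $Y_n$ have ratio in $[2,4]$.

Every element $a$ of $E=\operatorname{Im}(\mathbf Dx)$ has a unique expansion $a=\sum_n a[n]$ with $a[n]\in Y_n\cup\{0\}$. This is its mixed radix expansion with place values $N_n$. Sums of at most four elements of $E$ produce no carries. So any relation $a=b+c$ or $a=b+2c+d$ among elements of $E$ holds componentwise.

Suppose $E$ contains an image of $\mathbf D^+$. Then there is a sequence $(z_j)$ such that $E$ contains all its finite sums and all the numbers $z_j+2z_{j+1}+z_{j+2}$. By induction on $k$,
$$z_1[n]+\dots+z_k[n]\in Y_n\cup\{0\}.$$
Hence, for each $n$, only finitely many $z_j[n]$ are nonzero. Since $z_1$ has finitely many nonzero components, we can choose $n$ such that $z_1[n]=0$ but some $z_j[n]$ is nonzero.

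Choose $j$ maximizing $\mu=z_j[n]$. Then $j\ge2$ and $\mu\in Y_n$, while
$$z_{j-1}[n]+2z_j[n]+z_{j+1}[n]\in Y_n\cap[2\mu,4\mu].$$
This contradicts the choice of $Y_n$. ∎

## 7. Proof of Theorem D

The use of first occurrences, and the aim of making earlier factors suffixes of later ones, come from [9]. The proof there merges consecutive factors. That is unavailable when there are gaps or when only products of two factors are controlled, so we use the colouring itself to force rapid growth.

### The colouring

We may assume that $G$ is nondecreasing and also defined at $0$. The suffixes of $x$ are pairwise distinct. So there is a positive nondecreasing function $D$ such that the factors of length $D(m)$ starting at positions $0,1,\dots,2m$ are pairwise distinct. Put
$$F(m)=m+D(m),\qquad \Gamma(s)=G(s^2),\qquad \Phi(s)=F(\Gamma(s)+s),\qquad \Lambda(k)=\Phi^k(k),$$
where the exponent denotes iteration. These functions are nondecreasing, and $\Phi(s)>s$.

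Call a word $u$ *early* if it is a factor of $x$ and $|u|\ge F(\operatorname{pos}(u))$. For an early word $u$, let $c(u)$ be the length of the longest common suffix of $u$ and the prefix of $x$ preceding its first occurrence. Call $u$ *matched* if $\operatorname{pos}(u)\le\Gamma(c(u))$.

Let $\nu$ be the 3-adic valuation. Colour $u$ by the following data:

1. the least significant nonzero ternary digit of $|u|$;
2. whether $|u|>\Lambda(\nu(|u|))$;
3. whether $u$ is not early, early and matched, or early and unmatched.

This uses 12 colours. Suppose that $(u_i)$ satisfies the hypothesis of the theorem and that all the words $u_i$ and $u_iu_j$, for $i<j$, have one colour. Put $\ell_i=|u_i|$ and $L_n=\max_{i\le n}\ell_i$.

### Step 1: all these words are early

If $\nu(\ell_i)=\nu(\ell_j)$ with $i<j$, then $u_i$ and $u_iu_j$ would differ in the first colour coordinate. So the valuations are distinct, and in particular the lengths are distinct.

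For large $j$, we have $\nu(\ell_1+\ell_j)=\nu(\ell_1)$ and $\ell_1+\ell_j>\Lambda(\nu(\ell_1))$. The second colour coordinate now gives $\ell_i>\Lambda(\nu(\ell_i))$ for all $i$. One of the first $n+1$ valuations is at least $n$, so
$$L_{n+1}>\Lambda(n).\tag{7.1}$$

Call $n$ a *jump* if $\ell_{n+1}>\Phi(L_n)$. If there were no jumps from some $n_0\ge1$ onward, then for large $n$ we would have
$$L_{n+1}\le\Phi^{n+1-n_0}(L_{n_0})\le\Phi^n(n),$$
contrary to (7.1). So there are infinitely many jumps.

As the lengths are distinct, $\ell_1+\dots+\ell_n\le L_n^2$. Hence, for large $n$,
$$\operatorname{pos}(u_{n+1})\le\Gamma(L_n).\tag{7.2}$$
At a large jump, $u_{n+1}$ is therefore early. By monochromaticity, all $u_i$ and $u_iu_j$ are early.

### Step 2: a common left-infinite word

We claim that
$$i<j\ \text{ and }\ \ell_j\ge F(\ell_i)\quad\Longrightarrow\quad\operatorname{pos}(u_iu_j)+\ell_i=\operatorname{pos}(u_j).\tag{7.3}$$
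Let $m$ be the largest of $\operatorname{pos}(u_j)$, $\operatorname{pos}(u_iu_j)$ and $\ell_i$. In each case $F(m)\le\ell_i+\ell_j\le m+\ell_j$, so $\ell_j\ge D(m)$. The two sides of the claimed equality are positions of occurrences of $u_j$, and both are at most $2m$. By the definition of $D$, they coincide.

Let $P_j$ be the prefix of $x$ preceding the first occurrence of $u_j$. By (7.3), each $u_i$ is a suffix of $P_j$ for all large $j$. Since $\ell_i\to\infty$, all the $u_i$ are suffixes of a single left-infinite word $z$. Moreover $|P_j|\to\infty$ and $P_j\to z$, in the sense that the length of their longest common suffix tends to infinity.

### Step 3: all these words are matched

Take a large jump $n$, and choose $i\le n$ with $\ell_i=L_n$. By (7.3), $u_i$ is a suffix of $P_{n+1}$. It is also a suffix of $u_{n+1}$, since both are suffixes of $z$ and $u_i$ is shorter. Thus $c(u_{n+1})\ge L_n$.

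By (7.2), $u_{n+1}$ is matched. By monochromaticity, all $u_i$ and $u_iu_j$ are matched.

### Step 4: the contradiction

Write $z=z'u_1$. For large $j$, (7.3) shows that the prefix preceding the first occurrence of $u_1u_j$ is $P_j$ with its suffix $u_1$ deleted. These prefixes converge to $z'$, while the words $u_1u_j$ converge to $z$.

Since $\operatorname{pos}(u_1u_j)\to\infty$ and these words are matched, $c(u_1u_j)\to\infty$. Therefore $z'=z$, which means that $z=\cdots u_1u_1u_1$. Hence every sufficiently long $u_j$ has period $\ell_1$.

Choose $j$ so large that $m=\operatorname{pos}(u_j)\ge\ell_1$. The factors of length $\ell_j-\ell_1$ starting at $m$ and at $m+\ell_1\le2m$ are equal. But $u_j$ is early, so
$$\ell_j-\ell_1\ge F(m)-m=D(m).$$
This contradicts the definition of $D$. ∎

The restriction on positions in Theorem D cannot be removed altogether. If $x$ contains arbitrarily long runs of one letter, Hindman's theorem supplies factors with all finite products monochromatic. Nor can the products $u_iu_j$ be restricted to $j=i+1$, by Ramsey's theorem.

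## 8. A remaining question

Fix $k$, and consider all rows with entries in $\{0,\dots,k\}$ in which every maximal run of nonzero entries begins and ends with $1$. Is this system partition regular for every $k$? Theorem A gives the answer yes for $k\le3$. The system is not locally finite, so Theorem B does not apply. For larger $k$, proportional forms such as $s+2t$ and $2s+4t$ occur, and their images cannot be prescribed independently.

## References

1. W. Deuber and N. Hindman, *Partitions and sums of $(m,p,c)$-sets*, J. Combin. Theory Ser. A 45 (1987).
2. A. de Luca, E. V. Pribavkina and L. Q. Zamboni, *A coloring problem for infinite words*, J. Combin. Theory Ser. A 125 (2014); arXiv:1307.2828.
3. A. de Luca and L. Q. Zamboni, *On prefixal factorizations of words*, European J. Combin. 52 (2016); arXiv:1505.02309.
4. A. de Luca and L. Q. Zamboni, *On some variations of coloring problems of infinite words*, J. Combin. Theory Ser. A 137 (2016), 166–178.
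5. E. Glasner, W. Huang, S. Shao, B. Weiss and X. Ye, *Topological characteristic factors and nilsystems*, J. Eur. Math. Soc. 27 (2025); arXiv:2006.12385.
6. N. Hindman, *Finite sums from sequences within cells of a partition of $N$*, J. Combin. Theory Ser. A 17 (1974), 1–11.
7. N. Hindman, I. Leader and D. Strauss, *Extensions of infinite partition regular systems*, Electron. J. Combin. 22(2) (2015), P2.29. Numbering and quotations follow the version *Maximality of infinite partition regular matrices*, arXiv:1408.2429.
8. N. Hindman and D. Strauss, *Algebra in the Stone–Čech Compactification*, 2nd ed., de Gruyter, 2012.
9. M.-R. Ivan, I. Leader and L. Q. Zamboni, *A Ramsey characterisation of eventually periodic words*, Bull. London Math. Soc. 54 (2022); arXiv:2010.09081.
10. C. Wojcik, *On a new conjecture about super-monochromatic factorisations and ultimate periodicity*, arXiv:1802.08670.
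11. C. Wojcik and L. Q. Zamboni, *Monochromatic factorisations of words and periodicity*, Mathematika 64 (2018); arXiv:1608.03519.
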